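\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\xt}{\tilde{\mathbf{x}}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Coherent Solutions of the Kashaev Equation,\\ One Cube at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The K-hexahedron equations are a special case of the hexahedron recurrence of
R.~Kenyon and R.~Pemantle. A.~Leaf proved that, under a nonvanishing hypothesis,
a solution of the Kashaev equation on $\Z^3$ extends to a solution of these
equations exactly when it is coherent. We give a short direct proof. The new
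values are chosen one cube at a time, working outward from the origin. A conflict
could arise only at the last of the eight cubes around a vertex, and coherence at
that vertex rules it out. No genericity, limiting or compactness argument is
needed, and every identity is verified by hand.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Kashaev equation} is a quartic relation among eight numbers placed at
the corners of a cube. It comes from the star-triangle transformation of the
Ising model~\cite{Kashaev}. Up to signs, it expresses the vanishing of Cayley's
hyperdeterminant~\cite{Cayley}, and it is also known as the discrete CKP
equation~\cite{Schief}. We impose it on every unit cube of~$\Z^3$.

As a quadratic in any one of its variables, the equation has a discriminant with
three factors, each belonging to a face of the cube. Taking square roots of these
factors as additional unknowns makes the evolution single-valued; see Atkinson
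\cite[Section~6]{Atkinson} and Kenyon and Pemantle~\cite{KP}. The latter authors
identified the resulting system as a special case of their \emph{hexahedron
recurrence}. Following Leaf~\cite{Leaf}, we call this system the
\emph{K-hexahedron equations}.

Given a solution of the Kashaev equation, it may be impossible to choose the
square roots so that the K-hexahedron equations hold on all cubes at once. The
main theorem of~\cite{Leaf} (Theorem~\ref{thm:main} below) identifies the
obstruction: when nothing vanishes, a suitable choice exists if and only if the
solution is \emph{coherent}. This is one equation for each vertex, involving the
eight cubes that meet there.

The proof in \cite[Section~7]{Leaf} treats the extension as an initial value
problem. For generic initial data, it tracks how sign changes propagate under the
recurrence, computes the image of a map between groups of signs, matches the
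given solution on six consecutive levels, and uses coherence to match it
everywhere. Genericity is then removed by approximating with generic coherent
solutions, passing to subsequences and applying K\"onig's lemma. The
generalizations in \cite[Sections~8 and~10]{Leaf} are proved along the same
lines, and we know of no other proof.

Here we keep the vertex values fixed and never run the recurrence, so all of
those steps disappear. A cube satisfying the K-hexahedron equations obeys a
\emph{corner equation} at each of its vertices (Lemma~\ref{lem:corner}).
Conversely, three face values that obey a single corner equation extend to the
whole cube (Lemma~\ref{lem:extend}). Finally, coherence at a vertex is the product
of the eight corner equations at that vertex, so for a coherent solution any seven
of them imply the eighth. We can therefore treat the cubes in order of their
distance from the origin, without revising any earlier cube.

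The corner equations are not new. They are \cite[Lemma~7.2]{Leaf}, and four of
them appear, in a different sign convention, in \cite[equation~(39)]{Atkinson}.
In~\cite{Leaf} they are reduced to ideal membership computations, which we replace
with a few lines of algebra. We deduce the easier half of the theorem from them
as Leaf does. Our ordering of the cubes is an instance of the standard device of
shelling \cite[Lecture~8]{Ziegler}. The contribution of this note is the proof of
the harder half from Lemma~\ref{lem:extend} and this ordering. No result from the
literature is used without proof.

Section~\ref{sec:results} contains the definitions and the statements.
Section~\ref{sec:proofs} proves the main theorem and then, as a by-product,
Leaf's description of all the extensions (Theorem~\ref{thm:unique}).

\section{Coherent solutions in $\Z^3$}\label{sec:results}

We recall the notions of \cite[Section~2]{Leaf}, in a notation that treats the
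three coordinate directions together. Throughout,
$\x=(x_v)\in(\C^*)^{\Z^3}$, and $(i,j,k)$ is an arbitrary ordering of $(1,2,3)$.
\emph{Cubes} and \emph{squares} are the unit cubes and unit squares of~$\Z^3$,
and $e_1,e_2,e_3$ is the standard basis.

\begin{Definition}\label{def:kashaev}
The cube $C=C(v)=v+[0,1]^3$ has \emph{bottom} vertex $v$ and \emph{top} vertex
$v+(1,1,1)$. Write
\begin{gather*}
z=x_v,\qquad z_i=x_{v+e_i},\qquad z_{ij}=x_{v+e_i+e_j},\qquad
z_{123}=x_{v+(1,1,1)},\\
a=zz_{123},\qquad b_i=z_iz_{jk},\qquad s=zz_{12}z_{13}z_{23},\qquad
t=z_1z_2z_3z_{123},
\end{gather*}
and put
\[
K^C=2\big(a^2+b_1^2+b_2^2+b_3^2\big)-(a+b_1+b_2+b_3)^2-4(s+t).
\]
The array $\x$ solves the \emph{Kashaev equation} if $K^C=0$ for all cubes~$C$.
\end{Definition}

\begin{Definition}\label{def:KF}
For a square $S$ with vertices $v_1,v_2,v_3,v_4$ in cyclic order, put
\[
F_S=x_{v_1}x_{v_3}+x_{v_2}x_{v_4}.
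\]
For a vertex $w$ of a cube $C$, with opposite vertex $\bar w$ and neighbors
$w_1,w_2,w_3$ in $C$, put
\[
K^C_w=\frac14\frac{\partial K^C}{\partial x_{\bar w}}
=\tfrac12x_w\big(2x_wx_{\bar w}-a-b_1-b_2-b_3\big)-x_{w_1}x_{w_2}x_{w_3}.
\]
\end{Definition}

The symmetries of $C$ permute $a,b_1,b_2,b_3$ and permute $s,t$. Hence $K^C$ and
$K^C_w$ do not depend on which vertex is regarded as the bottom one.

\begin{Definition}\label{def:coherent}
A solution $\x$ of the Kashaev equation is \emph{coherent} if
\begin{equation}\label{eq:coherent}
\prod_{C\ni w}K^C_w=\prod_{S\ni w}F_S\qquad\text{for all }w\in\Z^3,
\end{equation}
where $C$ runs over the $8$ cubes and $S$ over the $12$ squares containing~$w$.
\end{Definition}

We next attach a number $x_S\in\C$ to each square $S$. For a cube $C$, let $X_i$
and $X_i'$ be the values $x_S$ on its two faces perpendicular to $e_i$, with $X_i$
on the face through the bottom vertex. The values of $F_S$ on these two faces are
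\[
F_i=zz_{jk}+z_jz_k,\qquad F_i'=z_iz_{123}+z_{ij}z_{ik}.
\]

\begin{Definition}\label{def:khex}
A \emph{filling} of $C$ is a choice of its six face values such that, for all
$(i,j,k)$,
\begin{gather}
X_i^2=F_i,\qquad (X_i')^2=F_i',\label{eq:roots}\\
zX_i'=z_iX_i+X_jX_k,\label{eq:face}\\
z^2z_{123}=A+2X_1X_2X_3,\qquad\text{where }A=2z_1z_2z_3+z(b_1+b_2+b_3).
\label{eq:top}
\end{gather}
An array $\xt$ of vertex values $x_v\in\C^*$ and face values $x_S\in\C$ solves the
\emph{K-hexahedron equations} if it gives a filling of every cube.
\end{Definition}

\begin{Remark}
In this notation the hexahedron recurrence of~\cite{KP}, for arrays with nonzero
entries, reads
\[
zX_iX_i'=X_1X_2X_3+z_iF_i,\qquad
z^2z_{123}=X_1X_2X_3+A+\frac{F_1F_2F_3}{X_1X_2X_3}.
\]
Substituting $F_i=X_i^2$ turns these equations into \eqref{eq:face}
and~\eqref{eq:top}. For such arrays, the K-hexahedron equations thus amount to the
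hexahedron recurrence together with~\eqref{eq:roots}.
\end{Remark}

\begin{Theorem}[{Leaf \cite[Theorem~2.22]{Leaf}}]\label{thm:main}
Let $\x\in(\C^*)^{\Z^3}$.
\begin{enumerate}
\item[$(a)$] If $\x$ is a coherent solution of the Kashaev equation and
$F_S\ne0$ for all squares $S$, then $\x$ extends to a solution of the
K-hexahedron equations.
\item[$(b)$] If $\x$ extends to a solution of the K-hexahedron equations, with
zero face values allowed, then $\x$ is a coherent solution of the Kashaev
equation.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[{Leaf \cite[Theorem~2.23]{Leaf}}]\label{thm:unique}
Let $\xt$ be a solution of the K-hexahedron equations with nonzero entries. The
solutions with the same vertex values are exactly the arrays obtained as follows:
choose signs $\alpha_n,\beta_n,\gamma_n\in\{\pm1\}$ for $n\in\Z$, and in each cube
$C(p,q,r)$ multiply the values on the faces perpendicular to $e_1$, $e_2$, $e_3$ by
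$\beta_q\gamma_r$, $\alpha_p\gamma_r$, $\alpha_p\beta_q$, respectively.
\end{Theorem}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:unique}}\label{sec:proofs}

We start with a single cube $C$. Write $K_0$, $K_i$, $K_{ij}$, $K_{123}$ for the
values of $K^C_w$ at the vertices carrying $z$, $z_i$, $z_{ij}$, $z_{123}$. Since
$2K_0=z^2z_{123}-A$, equation~\eqref{eq:top} is equivalent to
\begin{equation}\label{eq:top2}
K_0=X_1X_2X_3.
\end{equation}
Put
\[
P_i=\tfrac12(a+b_i-b_j-b_k).
\]
Up to signs, the next lemma consists of known identities for the
hyperdeterminant. The first presents it as the discriminant of a binary quadratic
form, as in~\cite{Bhargava}. For the others, compare
\cite[equation~(2.2)]{FeiXue} and \cite[Lemma~7.1]{Leaf}.

\begin{Lemma}\label{lem:identities}
We have
\begin{gather}
K^C=4\big(P_i^2-F_iF_i'\big),\label{eq:disc}\\
\begin{aligned}
K_0&=zP_i-z_iF_i, &\qquad K_i&=z_iP_i-zF_i',\\
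K_{ij}&=-z_{ij}P_i-z_jF_i', & K_{123}&=z_{123}P_i-z_{jk}F_i'.
\end{aligned}\label{eq:linear}
\end{gather}
If $K^C=0$, then at every vertex $w$ of $C$,
\begin{equation}\label{eq:square}
\big(K^C_w\big)^2=\prod_{w\in S\subset C}F_S.
\end{equation}
\end{Lemma}

\begin{proof}
Equation~\eqref{eq:disc} follows from
\[
K^C=4P_i^2-4(ab_i+b_jb_k+s+t),\qquad F_iF_i'=ab_i+b_jb_k+s+t.
\]
By Definition~\ref{def:KF},
\begin{alignat*}{2}
K_0&=z(P_i-b_i)-z_iz_jz_k, &\qquad K_i&=z_i(P_i-a)-zz_{ij}z_{ik},\\
K_{ij}&=-z_{ij}(P_i+b_j)-z_iz_jz_{123}, &
K_{123}&=z_{123}(P_i-b_i)-z_{ij}z_{ik}z_{jk}.
\end{alignat*}
Collecting the two terms without $P_i$ in each formula gives~\eqref{eq:linear}.
Next,
\[
F_jF_k=z^2z_{ij}z_{ik}+zz_i(b_j+b_k)+z_i^2z_jz_k=z^2F_i'-2zz_iP_i+z_i^2F_i.
\]
If $K^C=0$, then $F_iF_i'=P_i^2$, so multiplication by $F_i$ yields
$F_1F_2F_3=(zP_i-z_iF_i)^2=K_0^2$. This is~\eqref{eq:square} at the bottom vertex,
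and the symmetries of the cube give it at the others.
\end{proof}

\begin{Definition}\label{def:corner}
Given values on the three faces of $C$ that contain a vertex $w$, put
\[
\Pi^C_w=\pm\prod_{w\in S\subset C}x_S,
\]
with the plus sign if $w$ is the top or bottom vertex of $C$, and the minus sign
otherwise. The \emph{corner equation} of $C$ at $w$ is $K^C_w=\Pi^C_w$.
\end{Definition}

Six of the eight cubes around $w$ receive the minus sign, and each square
containing $w$ lies in two of the eight. Hence, whenever $x_S^2=F_S$ on these
twelve squares,
\begin{equation}\label{eq:product}
\prod_{C\ni w}\Pi^C_w=\prod_{S\ni w}F_S.
\end{equation}

\begin{Lemma}[{cf.\ \cite[Lemma~7.2]{Leaf}}]\label{lem:corner}
If $C$ has a filling, then $K^C=0$. Every filling satisfies all eight corner
equations, as well as
\begin{equation}\label{eq:opposite}
X_iX_i'=P_i\qquad(i=1,2,3).
\end{equation}
\end{Lemma}

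\begin{proof}
We will divide only by $z$, so face values may vanish. By \eqref{eq:roots},
\eqref{eq:face}, \eqref{eq:top2} and~\eqref{eq:linear},
\[
zX_iX_i'=z_iF_i+K_0=zP_i.
\]
This proves~\eqref{eq:opposite}, and then $K^C=0$ by~\eqref{eq:disc}.

The corner equation at the bottom vertex is~\eqref{eq:top2}. For the other
vertices, substitute $P_i=X_iX_i'$ and $F_i'=(X_i')^2$ in~\eqref{eq:linear}:
\begin{gather*}
K_i=-X_i'(zX_i'-z_iX_i),\qquad K_{ij}=-X_i'(z_{ij}X_i+z_jX_i'),\\
K_{123}=X_i'(z_{123}X_i-z_{jk}X_i').
\end{gather*}
It remains to show that
\begin{equation}\label{eq:three}
zX_i'-z_iX_i=X_jX_k,\quad\ z_{ij}X_i+z_jX_i'=X_j'X_k,\quad\
z_{123}X_i-z_{jk}X_i'=X_j'X_k'.
\end{equation}
The first of these is~\eqref{eq:face}. For the second, \eqref{eq:roots}
and~\eqref{eq:face} give
\[
z(z_{ij}X_i+z_jX_i')=F_kX_i+z_jX_jX_k=(X_iX_k+z_jX_j)X_k=zX_j'X_k.
\]
For the third, use $a-b_i=P_j+P_k=X_jX_j'+X_kX_k'$, and then the second identity
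with $(j,k,i)$ in place of $(i,j,k)$:
\begin{align*}
z(z_{123}X_i-z_{jk}X_i')&=(a-b_i)X_i-z_{jk}X_jX_k\\
&=X_iX_jX_j'+X_k(X_k'X_i-z_{jk}X_j)\\
&=X_j'(X_iX_j+z_kX_k)=zX_j'X_k'.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemma~\ref{lem:corner}, $\x$ solves the Kashaev equation and $K^C_w=\Pi^C_w$
for all $w\in C$. Thus \eqref{eq:product} is the coherence
condition~\eqref{eq:coherent}.
\end{proof}

For part~(a) we need a converse to Lemma~\ref{lem:corner}.

\begin{Lemma}\label{lem:extend}
Suppose that $K^C=0$ and that $F_S\ne0$ on all faces of $C$. Let square roots
$x_S$ of $F_S$ be given on the three faces containing a vertex $w$ of $C$. If they
satisfy the corner equation at $w$, then they extend to a filling of~$C$.
\end{Lemma}

\begin{proof}
Exactly one value in each pair $X_i,X_i'$ is given, and it is nonzero. Define the
other by $X_iX_i'=P_i$. Then \eqref{eq:roots} holds, because $P_i^2=F_iF_i'$.
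By~\eqref{eq:square}, $K_0=uX_1X_2X_3$ for some $u\in\{\pm1\}$.

Multiply all six values by $u$. The new values still satisfy \eqref{eq:roots}
and~\eqref{eq:opposite}, and they also satisfy~\eqref{eq:top2}. For these values,
\[
X_i(zX_i'-z_iX_i)=zP_i-z_iF_i=K_0=X_iX_jX_k,
\]
and cancelling $X_i$ gives~\eqref{eq:face}. So they form a filling, and by
Lemma~\ref{lem:corner} they satisfy the corner equation at~$w$. The given values
satisfied it too, and the nonzero number $\Pi^C_w$ has been multiplied by $u^3$.
Therefore $u=1$, and the filling extends the given values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
List the cubes $C(v)$ in a sequence along which $|v|=|v_1|+|v_2|+|v_3|$ is
nondecreasing. We fill them in this order, at each step giving values to those
faces of the current cube that do not yet have one.

Suppose that all cubes before $C=C(v)$ have been filled. Let $w$ be the vertex of
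$C$ nearest the origin, so that $w_i=v_i$ if $v_i\ge0$ and $w_i=v_i+1$ if $v_i<0$.
Let $S_i$ be the face of $C$ through $w$ perpendicular to~$e_i$. The cubes sharing
a face with $C$ are the $C(v\pm e_i)$. Such a cube precedes $C$ exactly when $v_i$
has been moved closer to $0$, and in that case the shared face is $S_i$. So the
faces of $C$ that already have values are precisely the $S_i$ with $v_i\ne0$. By
Lemma~\ref{lem:extend}, it suffices to obtain the corner equation of $C$ at~$w$.

\emph{Case 1: $v_i=0$ for some $i$.} Choose any square roots of $F_S$ on those of
$S_1,S_2,S_3$ that have no value yet. By~\eqref{eq:square},
$K^C_w=\pm\Pi^C_w$. If the sign is wrong, negate the value just chosen on~$S_i$.

\emph{Case 2: $v_1,v_2,v_3\ne0$.} The cubes containing $w$ are the $C(v')$ with
$v_i'\in\{v_i,\,v_i-\operatorname{sgn}v_i\}$ for each~$i$. The seven other than
$C$ have $|v'|<|v|$, so they have been filled. In particular, all twelve squares
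containing $w$ have values. By \eqref{eq:coherent} and~\eqref{eq:product},
\[
\prod_{C'\ni w}K^{C'}_w=\prod_{C'\ni w}\Pi^{C'}_w.
\]
Lemma~\ref{lem:corner} gives $K^{C'}_w=\Pi^{C'}_w\ne0$ for the seven filled cubes.
Cancelling these factors leaves $K^C_w=\Pi^C_w$.

Every cube is reached after finitely many steps, and its filling is never altered
afterwards. The resulting array solves the K-hexahedron equations.
\end{proof}

\begin{Remark}
The proof applies unchanged over any field of characteristic other than~$2$ in
which all the $F_S$ are squares. It also applies to any box in $\Z^3$, finite or
infinite, with \eqref{eq:coherent} imposed only at interior vertices: translate
the box so that it contains $C(0,0,0)$ and use the same order.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Equations \eqref{eq:roots}--\eqref{eq:top} are preserved when each pair
$X_i,X_i'$ is multiplied by a sign $\tau_i$, provided that
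$\tau_1\tau_2\tau_3=1$. Hence the arrays described in the theorem are solutions.

Conversely, by~\eqref{eq:roots}, a solution with the same vertex values differs
from $\xt$ by a sign on each square. By~\eqref{eq:opposite}, opposite faces of a
cube carry the same sign. The three signs on $C(p,q,r)$ therefore have the form
$\tau_1(q,r)$, $\tau_2(p,r)$, $\tau_3(p,q)$, and \eqref{eq:top2} gives
\[
\tau_1(q,r)\,\tau_2(p,r)\,\tau_3(p,q)=1.
\]
As in \cite[Proposition~7.16]{Leaf}, put $\alpha_p=\tau_3(p,0)$,
$\gamma_r=\tau_1(0,r)$ and $\beta_q=\gamma_0\tau_1(q,0)$. Taking $q=0$ gives
$\tau_2(p,r)=\alpha_p\gamma_r$. Taking $r=0$ then gives
$\tau_3(p,q)=\alpha_p\beta_q$, and so $\tau_1(q,r)=\beta_q\gamma_r$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Atkinson}
Atkinson J., A multidimensionally consistent version of Hirota's discrete KdV
equation, \textit{J.~Phys.~A: Math. Theor.} \textbf{45} (2012), 222001,
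arXiv:1112.6205.

\bibitem{Bhargava}
Bhargava M., Higher composition laws~I: A new view on Gauss composition, and
quadratic generalizations, \textit{Ann. of Math.} \textbf{159} (2004), 217--250.

\bibitem{Cayley}
Cayley A., On the theory of linear transformations, \textit{Cambridge Math.~J.}
\textbf{4} (1845), 193--209.

\bibitem{FeiXue}
Fei J., Xue C., Bhargava cubes and Laurent phenomenon algebras, preprint, 2026,
arXiv:2612.29994.

\bibitem{Kashaev}
Kashaev R.M., On discrete three-dimensional equations associated with the local
Yang--Baxter relation, \textit{Lett. Math. Phys.} \textbf{38} (1996), 389--397.

\bibitem{KP}
Kenyon R., Pemantle R., Double-dimers, the Ising model and the hexahedron
recurrence, \textit{J.~Combin. Theory Ser.~A} \textbf{137} (2016), 27--63,
arXiv:1308.2998.

\bibitem{Leaf}
Leaf A., The Kashaev equation and related recurrences, \textit{SIGMA} \textbf{15}
(2019), 012, 64~pages, arXiv:1805.04197.

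\bibitem{Schief}
Schief W.K., Lattice geometry of the discrete Darboux, KP, BKP and CKP equations.
Menelaus' and Carnot's theorems, \textit{J.~Nonlinear Math. Phys.} \textbf{10}
(2003), suppl.~2, 194--208.

\bibitem{Ziegler}
Ziegler G.M., Lectures on polytopes, \textit{Graduate Texts in Mathematics},
Vol.~152, Springer, New York, 1995.

\end{thebibliography}

\end{document}
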